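\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\Uh}{\widehat{U}}
\newcommand{\lend}{\mathord{\vdash}}
\newcommand{\rend}{\mathord{\dashv}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}

\title{Two-way quantum finite automata and balanced parentheses: a negative answer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ambainis and Watrous asked whether a two-way finite automaton with quantum and
classical states can recognize the language of balanced parentheses. We prove
that it cannot, even with unbounded error, unbounded running time and arbitrary
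complex amplitudes. We also show that no semialgebraic condition on a product of
real matrices defines this language, so that it is not a Boolean combination of
stochastic languages. The proof adapts an idea of Bertoni, Choffrut and
D'Alessandro on matrix images of context-free languages.
\end{abstract}

\section{Introduction}

A two-way finite automaton with quantum and classical states (2QCFA) has a
classical two-way head and a quantum register of fixed size. Ambainis and Watrous
\cite{AW} defined the model and showed that it recognizes with bounded error the
palindromes and, in polynomial expected time, the language $\{a^nb^n\}$. Two-way
probabilistic automata (2PFA) also recognize the second language
\cite{Freivalds}, and all deterministic blind counter languages \cite{Ravikumar},
but not the palindromes \cite{DS}. Remscrim \cite{Rem1} added the word problems
of many groups, including the free groups, to the languages of 2QCFA. See
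\cite{AY} for a survey.

These machines can thus check that a word has as many opening as closing
parentheses. Among the questions left open in \cite{AW} is whether they can check
that the parentheses are \emph{balanced}, i.e., that in addition the count never
becomes negative. We know of no earlier answer, even for polynomial time.

The closest results are of two kinds. Remscrim \cite{Rem2} bounds from below the
running time of a 2QCFA in terms of the number of prefixes which the language
distinguishes (see also \cite{Say} for recent space bounds under a time
restriction). For parentheses this number is only linear in the length. Without a
restriction on time, one can try to show that a language is not
\emph{stochastic}, i.e., not recognized with a cutpoint by a one-way probabilistic
automaton. This excludes 2PFA \cite{Kaneps} and one-way quantum automata
\cite{YS}, and it has been done for some other context-free languages
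\cite{NH,FYS}. Parentheses present a particular difficulty: a fixed number of
states suffices to treat all inputs up to any given length
(Section~\ref{sec:bounded}).

Our starting point is a paper on a different question. Bertoni, Choffrut and
D'Alessandro \cite{BCD}, extending \cite{BJKP}, decide whether a linear
context-free language meets the language of a measure once quantum automaton.
Their key observation is that the contexts $(x,y)$ in which a nonterminal
reproduces itself form a monoid, and that in an orthogonal representation the
closure of this monoid is an algebraic \emph{group}. They use this to describe
the closure of the language. We use it to prove a lower bound: in the limit a
context can be removed as well as added, and removing a pair of parentheses that
was never there unbalances the word.

Let us state the problem precisely. Write $a$ and $b$ for the opening and the
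closing parenthesis. The \emph{height} $\hgt(w)$ of a word is its number of $a$'s
minus its number of $b$'s. The \emph{Dyck language} $D$ consists of the words of
height $0$ with no prefix of negative height. Set
$$U=D\,b\,D\,a\,D .$$
The words of $U$ have height $0$, and they fall below level $0$ once, by one unit.

\medskip
\noindent{\sc Balanced parentheses}

\smallskip
\noindent{\sc Question}: is there a 2QCFA which recognizes $D$ with bounded error?
\medskip

Our main result implies that no 2QCFA can even separate $D$ from $U$ by a
cutpoint. It applies to every device which composes matrices, or more generally
linear relations, along its input and tests the result by a first-order formula
over the reals.

The idea of \cite{BCD} enters as follows. If $H$ is a compact group of matrices
and $XHY\subseteq H$, then $YX\in H$. For an orthogonal representation, take for
$H$ the closure of the image of $D$ and for $X,Y$ the images of $a,b$: then $ba$
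is a limit of Dyck words. In general there is no compactness. The Zariski closure
of the image of $D$ is still a group when the matrices are invertible, as observed
in \cite{ANSW}, but it carries no information on inequalities. Most of our work
consists in finding a compact group among the \emph{rescaled} limits of Dyck
words, in such a way that the signs tested by the device are preserved. Rescaled
limits and elements of least rank are classical tools for matrix semigroups
\cite{GM,AMS,Okninski,RR}, and Lemma~\ref{le:group} is a variant of an argument
from that literature.

\section{Preliminaries}

All vector spaces are real and finite dimensional. Linear maps act on row vectors
and are composed from left to right. Algebras have a unit and ideals are
two-sided. An algebra is \emph{semisimple} if it has no nonzero nilpotent ideal.
By Wedderburn's theorem, an algebra has finitely many ideals with semisimple
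quotient.

\subsection{Topology}

The following facts are classical. For orthogonal matrices the first two are the
ones on which \cite{BJKP,BCD} rest.

\begin{lemma}\label{le:compact}
Let $H$ be a nonempty compact subsemigroup of $\GL_d(\R)$. Then $H$ is a group,
it is the zero set of a family of polynomials, and its linear span is a
semisimple algebra.
\end{lemma}

\begin{proof}
For $g\in H$ choose exponents with $n_{j+1}\geq n_j+2$ such that $g^{n_j}$
converges in $H$. Then $g^{n_{j+1}-n_j-1}$ tends to $g^{-1}$, so $H$ is a group.
By averaging a scalar product over $H$ we may assume that its elements are
orthogonal. A closed group of orthogonal matrices is the zero set of a family of
polynomials (\cite{OV}; see \cite[Theorem 3]{BCD}). Finally, the span of $H$ is
closed under transposition. If $z$ lies in a nilpotent ideal of it, then $zz^T$
is symmetric and nilpotent, whence $z=0$.
\end{proof}

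\subsection{Algebraic and semialgebraic sets}

The closed sets of the Zariski topology are the zero sets of families of
polynomials. We give $\GL_d(\R)$ the induced topology. By Hilbert's basis theorem,
every nonempty family of closed sets has a minimal member. A nonempty set is
\emph{irreducible} if, whenever it is covered by finitely many closed sets, it is
contained in one of them. In a subgroup $N$ of $\GL_d(\R)$ exactly one irreducible
component $N^\circ$ contains the identity, and it is a normal subgroup of finite
index, closed in $N$ \cite[Chapter 5]{Wehrfritz}.

By the Tarski--Seidenberg theorem, a set defined by a first-order formula over
the ordered field $\R$ is \emph{semialgebraic}: membership depends only on the
signs, in $\{-,0,+\}$, of finitely many polynomials.

The next lemma is the form in which we use the fact that contexts can be removed.

\begin{lemma}\label{le:swap}
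Let $H$ be a Zariski closed submonoid of $\GL_d(\R)$. Then $H$ is a group. If
$X,Y\in\GL_d(\R)$ satisfy $XHY\subseteq H$, then $XHY=H$ and $YX\in H$.
\end{lemma}

\begin{proof}
The closed sets $X^jHY^j$ decrease with $j$, so two consecutive ones are equal,
and cancelling gives $XHY=H$. Applied to $X\in H$ and $Y=1$, this shows that $H$
is a group. In general it gives $t\in H$ with $XtY=1$, and then $YX=t^{-1}\in H$.
\end{proof}

\begin{lemma}\label{le:generic}
Let $M$ be an irreducible subset which spans a vector space $R$. Given finitely
many nonzero multilinear maps defined on $R^k$, there is a point of $M^k$ at
which none of them vanishes.
\end{lemma}

\begin{proof}
For $k=1$, the kernels are closed and none contains $M$, so they do not cover
$M$. For $k>1$, view each map as a linear function of its first argument with
values in a space of multilinear maps. Fix that argument by the case $k=1$ and
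proceed by induction.
\end{proof}

\subsection{Definable languages and their closure properties}

A \emph{linear relation} on $\R^d$ is a subspace of $\R^d\times\R^d$. Linear
relations form a monoid under the composition
$$PQ=\{(x,z)\mid \exists y:\ (x,y)\in P,\ (y,z)\in Q\}.$$

\begin{definition}
A language $L\subseteq\Sigma^*$ is \emph{definable} if there are a morphism
$\rho$ from $\Sigma^*$ to the monoid of linear relations on some $\R^d$, and a
first-order sentence $\Phi$ over the ordered field $\R$, with real parameters and
one additional predicate of arity $2d$, such that $w\in L$ if and only if $\Phi$
holds when this predicate is interpreted as $\rho(w)$.
\end{definition}

A matrix may be identified with its graph. Hence $\mu^{-1}(S)$ is definable for
every morphism $\mu:\Sigma^*\to\R^{d\times d}$ and every semialgebraic set $S$.
This covers the stochastic languages and the cutpoint languages of affine
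automata \cite{DY}.

\begin{proposition}\label{pr:closure}
Definable languages are closed under Boolean operations. If $L$ is definable, $g$
is a morphism of free monoids and $p,q$ are words, then
$\{w\mid p\,g(w)\,q\in L\}$ is definable.
\end{proposition}

\begin{proof}
For the complement negate the sentence. For the intersection take the direct sum
of the two morphisms, from which each summand is recovered by projection. For the
last assertion use $\rho\circ g$ and note that $\rho(p)P\rho(q)$ is first-order
definable from $P$.
\end{proof}

\subsection{Two-way automata}

A 2QCFA has finitely many classical states and a finite dimensional quantum
register. Its head starts on the first cell of the tape $\lend w\rend$ and never
leaves the tape. At each step the classical state and the scanned symbol select
a unitary map or a measurement; we allow any quantum operation with finitely many
outcomes. According to the outcome, the machine accepts, rejects, or changes its
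classical state and moves its head by $-1$, $0$ or $1$. Let $p(w)$ be the
probability that it eventually accepts $w$. We do not assume that it halts with
probability $1$. A 2PFA is a special case.

\begin{proposition}\label{pr:twoway}
For every 2QCFA and every semialgebraic set $\Theta\subseteq\R$, the language
$\{w\mid p(w)\in\Theta\}$ is definable.
\end{proposition}

\begin{proof}
Identify with $\R^n$ the space of families of Hermitian operators on the register,
indexed by the nonhalting classical states. A step on the symbol $\sigma$ is
described by real $n\times n$ matrices $T^-_\sigma,T^0_\sigma,T^+_\sigma$, one for
each move, and by a column vector $r_\sigma$ giving the probability of accepting
at this step. We have $T^-_{\lend}=T^+_{\rend}=0$. Let $s\in\R^n$ describe the
initial state.

On a tape $\sigma_0\cdots\sigma_{\ell+1}=\lend w\rend$ these data form a block
tridiagonal matrix $T$ and a column vector $r$. The row vectors which describe a
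head position, a classical state and a density operator span the whole space. For
such a vector $x$, the sequence $xT^t$ is bounded and the numbers $xT^tr$ are
probabilities of disjoint events. Hence the powers of $T$ are bounded, the series
$y=\sum_{t\geq0}T^tr$ converges, and $p(w)=sy_0$, where $y_0$ is the first block
of $y$.

We claim that $y$ is the only vector for which there exists $z$ with
\begin{equation}\label{eq:system}
(I-T)y=r,\qquad (I-T)z=y .
\end{equation}
It satisfies the first equation. Therefore each $T^tr$ lies in the column space of
$I-T$, and so does $y$. The difference $e$ of two solutions satisfies $Te=e$ and
$e=(I-T)e'$ for some $e'$. Then $te=(I-T^t)e'$ is bounded as $t$ grows, so $e=0$.

Introduce a scalar unknown $c$. For $c=1$, the $j$-th block row of
(\ref{eq:system}) reads, with $\sigma=\sigma_j$,
\begin{align*}
y_j-T^-_\sigma y_{j-1}-T^0_\sigma y_j-T^+_\sigma y_{j+1}&=c\,r_\sigma,\\
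z_j-T^-_\sigma z_{j-1}-T^0_\sigma z_j-T^+_\sigma z_{j+1}&=y_j .
\end{align*}
Unknowns with index $-1$ or $\ell+2$ have zero coefficients. Let $\rho(\sigma)$ be
the linear relation on $\R^{4n+1}$ which relates $(y_{j-1},z_{j-1},y_j,z_j,c)$ to
$(y_j,z_j,y_{j+1},z_{j+1},c)$ when these two equations hold. By the claim, the
domain of $\rho(\lend)\rho(w)\rho(\rend)$ contains a vector
$(y_{-1},z_{-1},y_0,z_0,1)$, and every such vector satisfies $sy_0=p(w)$. Thus
$p(w)$ is first-order definable from $\rho(w)$.
\end{proof}

\section{The Dyck language}\label{sec:dyck}

The language $D$ is a monoid, and we have $aDb\subseteq D$ and $DUD=U$. Every word
$z$ is a factor of a Dyck word, namely of $a^{|z|}zb^{|z|+\hgt(z)}$. In this
section we use these properties to simplify a hypothetical device which separates
$D$ from $U$.

\begin{definition}
A \emph{separator} consists of a morphism $\mu:\{a,b\}^*\to\GL_d(\R)$ and linear
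forms $f_1,\dots,f_m$ on $\R^{d\times d}$ such that, for all $w\in D$ and
$v\in U$, there is an $i$ for which $f_i(\mu(w))$ and $f_i(\mu(v))$ have different
signs.
\end{definition}

\begin{proposition}\label{pr:invertible}
If some definable language contains $D$ and is disjoint from $U$, then a separator
exists.
\end{proposition}

\begin{proof}
For a linear relation $P$, let $\dom P$ and $\im P$ be its two projections, and set
$\ker P=\{x\mid (x,0)\in P\}$ and $\ind P=\{y\mid(0,y)\in P\}$. The relation induces
an isomorphism from $\dom P/\ker P$ onto $\im P/\ind P$, and it is determined by
this isomorphism and the four subspaces. The \emph{rank} of $P$ is the dimension
of these quotients. We have
\begin{equation}\label{eq:four}
\begin{aligned}
\dom PQ&\subseteq\dom P, &\qquad \ker PQ&\supseteq\ker P,\\
\im PQ&\subseteq\im Q, & \ind PQ&\supseteq\ind Q,
\end{aligned}
\end{equation}
so the rank of a product is at most that of each factor.

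Let the language $L$ be given by $\rho$ and $\Phi$. Since every word is a factor
of a Dyck word, the least rank in $\rho(\{a,b\}^*)$ is attained at some $u\in D$.
Define a morphism $g$ by $g(a)=au$ and $g(b)=bu$. The map $w\mapsto u\,g(w)$ sends
$D$ into $D$ and $U$ into $U$.

The word $u\,g(w)$ begins and ends with $u$. By (\ref{eq:four}) and minimality,
$\rho(u\,g(w))$ has the same four subspaces as $\rho(u)$. Writing brackets for
classes in the two quotients, we get
$$\rho(u\,g(w))=\{(x,y)\in\dom\rho(u)\times\im\rho(u)\mid [x]\theta_w=[y]\}$$
for an isomorphism $\theta_w$. The quotients are nonzero, as otherwise $u\in L$
and $u\,g(ba)\notin L$ would have the same relation.

Let $\sigma$ be a letter and $x\in\dom\rho(u)$. A pair $(x,y')$ belongs to
$\rho(u\,g(w\sigma))$ if and only if $(y,y')\in\rho(\sigma u)$ for some $y$ in the
class $[x]\theta_w$. So $[x]\theta_{w\sigma}$ depends only on $[x]\theta_w$ and
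$\sigma$. In other words, $\nu(\sigma)=\theta_w^{-1}\theta_{w\sigma}$ does not
depend on $w$. This defines a morphism $\nu$ into a group of invertible matrices,
with $\theta_w=\theta_\varepsilon\,\nu(w)$.

Substitute this description of $\rho(u\,g(w))$ in $\Phi$ and eliminate the
quantifiers. Whether $u\,g(w)\in L$ then depends only on the signs of finitely many
polynomials in the entries of $\nu(w)$. If $e$ bounds their degrees, they are
linear forms in the invertible matrix
$\mu(w)=\bigoplus_{j=0}^{e}\nu(w)^{\otimes j}$. This is a separator.
\end{proof}

Given a separator, write $A=\mu(a)$ and $B=\mu(b)$. Let $N$ be the Zariski closure
of $\mu(D)$ in $\GL_d(\R)$, and let $R$ be the algebra spanned by $\mu(D)$, or
equivalently by $N$. The set $N$ is a monoid and $ANB\subseteq N$. By
Lemma~\ref{le:swap}, $N$ is a group and $ANB=N$. As $AB\in N$, it follows that
\begin{equation}\label{eq:normal}
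ANA^{-1}=N,\qquad ARA^{-1}=R,\qquad \mu(w)\in A^{\hgt(w)}N\ \text{ for all } w.
\end{equation}
In particular $\mu(U)\subseteq R$.

\begin{proposition}\label{pr:normal}
If a separator exists, then there is one such that
\begin{enumerate}
\item[(i)] $\mu(D)$ is irreducible;
\item[(ii)] $AIA^{-1}=I$ for every ideal $I$ of $R$ with $R/I$ semisimple;
\item[(iii)] $m\geq1$ and none of the forms $f_i$ vanishes identically on $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{substitution of order} $k\geq1$ is a morphism $h$ with $h(a)\in(aD)^k$ and
$h(b)\in(bD)^k$. Substitutions are closed under composition, and they satisfy
$$h(D)\subseteq D,\qquad a^{k-1}h(D)b^{k-1}\subseteq D,\qquad
a^{k-1}h(U)b^{k-1}\subseteq U .$$
Hence $\mu\circ h$, with the forms $Z\mapsto f_i(A^{k-1}ZB^{k-1})$, is again a
separator, and its group is contained in $N$. Choose $h$ so that this group is
minimal, and replace $\mu$ by $\mu\circ h$. From now on no substitution changes
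$N$ or $R$.

Let $j$ be the index of $N^\circ$ in $N$, and consider the substitution
$a\mapsto a$, $b\mapsto b(ab)^{j-1}$. It turns $B$ into
$A^{-1}(AB)^j\in A^{-1}N^\circ$. Since $A$ normalizes $N$, it normalizes
$N^\circ$, so the new image of every word of height $0$ lies in $N^\circ$. By
minimality $N=N^\circ$. The dense subset $\mu(D)$ of $N$ is therefore irreducible,
and it remains so after any substitution.

Conjugation by $A$ permutes the finitely many ideals of $R$ with semisimple
quotient, so conjugation by some power $A^k$ fixes them all. The substitution
$a\mapsto a^k$, $b\mapsto b^k$ gives (ii). Finally, a form which vanishes on $R$
vanishes on both $\mu(D)$ and $\mu(U)$ and can be discarded. At least one form
remains, because $D$ and $U$ are nonempty.
\end{proof}

\section{The main results}

\subsection{The case of definable languages}

\begin{theorem}\label{th:main}
Every definable language which contains $D$ contains a word of $U$.
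\end{theorem}

The proof takes up this subsection. Suppose that the theorem fails, and fix a
separator as in Proposition~\ref{pr:normal}.

Call an $m$-tuple $(\varphi_1,\dots,\varphi_m)$ of nonzero linear forms on $R$
\emph{admissible} if there are no $w\in D$ and $v\in U$ such that
$\varphi_i(\mu(w))\,\varphi_i(\mu(v))>0$ for all $i$. The restrictions of the $f_i$
form an admissible tuple. For a form $\varphi$, let $I(\varphi)$ be the largest
ideal of $R$ on which it vanishes. We fix an admissible tuple for which
$\sum_i\dim I(\varphi_i)$ is \emph{maximal}, and set
$$R_i=R/I(\varphi_i),\qquad V=R_1\times\cdots\times R_m .$$
The form $\varphi_i$ passes to $R_i$, where it vanishes on no nonzero ideal. For
$x\in V$ we write $x_i$ for the $i$-th component and $\varphi_i(x)$ for
$\varphi_i(x_i)$. We call $x$ \emph{full} if all its components are nonzero. We
identify $x$ with the operator of right multiplication by $x$ on $V$. This operator
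is block diagonal, and the rank of $x$ means its rank.

For a word $w$ of height $0$, let $\pi(w)$ be the image of $\mu(w)$ in $V$. It is
invertible. Set $M=\pi(D)$. By (i), Lemma~\ref{le:generic} lets us choose arguments
in $M$ at which finitely many nonzero multilinear maps, each defined on one of the
$R_i$, are simultaneously nonzero.

Let $\Delta\subseteq V$ be the group of tuples of positive scalars. Denote by
$\Dh$ and $\Uh$ the Euclidean closures of $\Delta\pi(D)$ and $\Delta\pi(U)$. Then
$\Dh$ is a monoid containing $\Delta$, and $\Dh\,\Uh\,\Dh\subseteq\Uh$. Strict
inequalities are open conditions, and signs are invariant under $\Delta$. So
admissibility gives:
\begin{equation}\label{eq:sep}
\text{there are no } x\in\Dh,\ y\in\Uh \text{ with }
\varphi_i(x)\varphi_i(y)>0 \text{ for all } i .
\end{equation}
We shall contradict this by finding a full element of $\Dh\cap\Uh$. The first
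lemma allows us to multiply limits without losing a component.

\begin{lemma}\label{le:nonzero}
If $c\in\Dh$ is full and $z\in R_i$ is nonzero, then $c_iR_iz\neq0$ and
$zR_ic_i\neq0$. Consequently $c_iR_izR_ic_i\neq0$.
\end{lemma}

\begin{proof}
For each $j$ the bilinear form $(x,r)\mapsto\varphi_j(xc_jr)$ on $R_j$ is nonzero,
since $c_j$ generates a nonzero ideal. By Lemma~\ref{le:generic} there is $u\in M$
such that all the forms $\psi_j(r)=\varphi_j(u_jc_jr)$ are nonzero. Regard them as
forms on $R$. They are admissible by (\ref{eq:sep}), because
$uc\,\pi(D)\subseteq\Dh$ and $uc\,\pi(U)\subseteq\Uh$. Moreover
$I(\psi_j)\supseteq I(\varphi_j)$ for all $j$.

If $c_iR_iz=0$, then $\psi_i$ vanishes on the ideal of $R_i$ generated by $z$. The
$i$-th inclusion is then strict, contrary to maximality. The second assertion is
symmetric, and the third follows by applying the first two in turn.
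\end{proof}

\begin{lemma}\label{le:group}
There is a full idempotent $E\in\Dh$ with the following property. Set $W=VE$ and
$W_i=R_iE_i$, and identify each operator $t$ on $V$ satisfying $t=EtE$ with its
restriction to $W$. Then
$$H=\{t\in\Dh\mid t=EtE \text{ and } |\det(t|_{W_i})|=1 \text{ for all } i\}$$
is a compact subgroup of $\GL(W)$, and every full element $t=EtE$ of $\Dh$ belongs
to $\Delta H$.
\end{lemma}

\begin{proof}
Let $c$ have least rank among the full elements of $\Dh$. By
Lemmas~\ref{le:nonzero} and~\ref{le:generic} there is $u\in M$ such that $cuc$ is
full, and so $cuc$ has the rank of $c$. As $u$ is invertible, $z=cu$ and $z^2$ both
have this rank. Hence $V=Vz\oplus\ker z$. Let $E$ be the projection onto $W=Vz$
along $\ker z$. It is block diagonal, $z=EzE$, and $W$ is the direct sum of the
nonzero spaces $W_i=R_iz_i$.

A full element $t=EtE$ of $\Dh$ has rank at least $\dim W$. It is therefore
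invertible on $W$, and rescaling its components puts it in $H$. This applies to
$z$, so $H$ is nonempty. Clearly $H$ is a closed semigroup.

Suppose that the $i$-th components of a sequence in $H$ tend to infinity in norm.
Rescale all components to norm $1$ and take a limit point. It is a full element
$t=EtE$ of $\Dh$ with $\det(t|_{W_i})=0$, which we have just excluded. So $H$ is
compact, and by Lemma~\ref{le:compact} it is a subgroup of $\GL(W)$. Its identity
is $E$, which thus belongs to $\Dh$.
\end{proof}

So far only words of height $0$ act on $V$. To use the context $(a,b)$ we need the
two letters to act separately.

\begin{lemma}\label{le:letters}
The map $\pi$ extends to a morphism from $\{a,b\}^*$ to the group of invertible
block diagonal operators on $V$. This morphism satisfies
\begin{equation}\label{eq:contexts}
\pi(a)\,\Dh\,\pi(b)\subseteq\Dh,\qquad \pi(b)\,\Dh\,\pi(a)\subseteq\Uh .
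\end{equation}
\end{lemma}

\begin{proof}
We first show that each $R_i$ is semisimple. Consider the elements $u\in M$ for
which $EuE$ is full. Their $i$-th components span $R_i$: given a nonzero linear
form on $R_i$, apply Lemma~\ref{le:generic} to this form and to the nonzero maps
$x\mapsto E_jxE_j$. For these elements, $EuE\in\Delta H$. Therefore $E_iR_iE_i$ is
spanned by the $i$-th projection of $H$, which is a compact subgroup of
$\GL(W_i)$. By Lemma~\ref{le:compact} this algebra is semisimple.

If $J$ is a nilpotent ideal of $R_i$, then $E_iJE_i$ is a nilpotent ideal of
$E_iR_iE_i$, and so it is zero. Thus $E_iR_izR_iE_i=0$ for every $z\in J$, and
Lemma~\ref{le:nonzero} gives $J=0$.

By (ii), conjugation by $A$ now fixes each $I(\varphi_i)$. By (\ref{eq:normal}),
the formula
$$r\cdot w=A^{-\hgt(w)}\,r\,\mu(w)$$
defines a right action of $\{a,b\}^*$ on the vector space $R$. Each word acts as
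conjugation by a power of $A$ followed by right multiplication by an element of
$N$. It therefore acts invertibly and preserves every $I(\varphi_i)$. The induced
action on $V$ extends $\pi$. The inclusions (\ref{eq:contexts}) follow by
continuity from $aDb\subseteq D$ and $bDa\subseteq U$, since block diagonal
operators commute with $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The element $F=\pi(a)E\pi(b)$ belongs to $\Dh$ and is full. By
Lemmas~\ref{le:nonzero} and~\ref{le:generic} there are $u,u'\in M$ such that
$EuFu'E$ is full. By Lemma~\ref{le:group} there is $\delta\in\Delta$ with
$\delta EuFu'E\in H$. Set
$$X=\delta\,E\,u\,\pi(a)\,E,\qquad Y=E\,\pi(b)\,u'\,E .$$
These are block diagonal operators on $W$ with $XY\in H$. In particular both are
invertible on $W$.

For $t\in H$, the element $XtY=\delta Eu\,\pi(a)\,t\,\pi(b)\,u'E$ lies in $\Dh$ by
(\ref{eq:contexts}). Its determinant on each $W_i$ has absolute value $1$, because
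this holds for $XY$ and for $t$. Hence $XHY\subseteq H$. The compact group $H$ is
Zariski closed by Lemma~\ref{le:compact}, so Lemma~\ref{le:swap} yields $YX\in H$.
On the other hand, by (\ref{eq:contexts}),
$$YX=\delta\,E\;\pi(b)\,(u'Eu)\,\pi(a)\;E\ \in\ \Uh .$$

Thus $z=YX$ is a full element of $\Dh\cap\Uh$. No $\varphi_i$ vanishes on the ideal
generated by $z_i$, so Lemma~\ref{le:generic} provides $v,v'\in M$ with
$\varphi_i(vzv')\neq0$ for all $i$. Taking $x=y=vzv'$ contradicts (\ref{eq:sep}).
Hence no separator exists, and Proposition~\ref{pr:invertible} completes the proof.
\end{proof}

\subsection{The case of quantum and probabilistic automata}

We can now answer the question of Ambainis and Watrous.

\begin{theorem}\label{th:qcfa}
Let $p$ be the acceptance probability of a 2QCFA over $\{a,b\}$ and let
$\lambda\in\R$. If $p(w)>\lambda$ for all $w\in D$, then $p(v)>\lambda$ for some
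$v\in U$. The same holds with $\geq$, $=$ or $\neq$ in place of $>$. In particular,
no 2QCFA and no 2PFA recognizes $D$, with bounded or unbounded error.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{pr:twoway} and Theorem~\ref{th:main}.
\end{proof}

By Proposition~\ref{pr:closure}, combining several machines does not help.

\begin{corollary}
The language $D$ is not a Boolean combination of stochastic languages and of
cutpoint languages of 2QCFA or affine automata. It is not of the form
$\mu^{-1}(S)$ with $\mu$ a morphism into real matrices and $S$ semialgebraic.
\end{corollary}

The same proposition transfers these results to the Dyck languages with several
kinds of parentheses, and to well-formed arithmetic expressions. For the latter,
substitute ``\texttt{(}'' for $a$ and ``\texttt{x)+}'' for $b$, and append
``\texttt{x}''. There is also a general necessary condition in terms of the
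syntactic congruence $\equiv$ of a language.

\begin{corollary}
Let $L$ be definable, for instance recognized by a 2QCFA. Suppose that the words
$e,x,y$ satisfy $xy\equiv e$, $ex\equiv xe\equiv x$ and $ey\equiv ye\equiv y$. Then
$yx\equiv e$. In other words, the syntactic monoid of $L$ contains no copy of the
bicyclic monoid.
\end{corollary}

\begin{proof}
Let $g(a)=x$ and $g(b)=y$. Then $e\,g(w)\equiv e$ for $w\in D$, and
$e\,g(v)\equiv yx$ for $v\in U$. Suppose that exactly one of the words $peq$ and
$pyxq$ is in $L$, for some words $p,q$. Then the definable language
$\{w\mid p\,e\,g(w)\,q\in L\}$, or its complement, contains $D$ and is disjoint
from $U$. This contradicts Theorem~\ref{th:main}.
\end{proof}

Proposition~\ref{pr:twoway} uses the fact that the head is classical. We make no
claim about automata whose head can be in a superposition of positions.

\section{Words of bounded length}\label{sec:bounded}

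We end by showing that the length of the shortest input on which an automaton
fails cannot be bounded in terms of its number of states. Theorem~\ref{th:qcfa}
therefore cannot be obtained by comparing this number with the complexity of a
finite part of $D$. The construction repeats a round with small halting
probabilities, in the manner of Freivalds \cite{Freivalds}.

\begin{proposition}
There is a constant $C$ such that, for every $n$, some 2PFA with $C$ states accepts
every word of $D$ of length at most $n$ with probability at least $2/3$, and every
word outside $D$ with probability at most $1/3$.
\end{proposition}

\begin{proof}
Set $\theta=4(n+1)$ and
$$\mu(a)=\begin{pmatrix}\theta^{-1}&\theta^{-1}\\0&1\end{pmatrix}
\oplus(\theta)\oplus(1),\qquad
\mu(b)=\begin{pmatrix}\theta&\theta\\0&1\end{pmatrix}
\oplus(\theta^{-1})\oplus(1).$$
By induction on $w$,
$$(1,0,1,1)\,\mu(w)=\Bigl(\theta^{-\hgt(w)},\ \sum_{u}\theta^{-\hgt(u)},\
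\theta^{\hgt(w)},\ 1\Bigr),$$
where $u$ ranges over the nonempty prefixes of $w$. Let $q(w)$ be the sum of the
second and third entries. If $w\in D$ and $|w|\leq n$, then $q(w)\leq n+1$. If
$w\notin D$, then some prefix has negative height or $\hgt(w)\geq1$, and so
$q(w)\geq4(n+1)$.

Take $(0,0,0,2(n+1))^T$ as accepting vector and $(0,1,1,0)^T$ as rejecting vector.
Divide these two vectors, the initial vector and the two matrices by a common
constant, large enough for them to describe a probabilistic pass over the input.
Assign all missing probability to an instruction which returns to the left end
and starts again. The number of states does not depend on $n$. A pass accepts and
rejects with probabilities in the ratio $2(n+1):q(w)$, so the automaton accepts
with probability $2(n+1)/(2(n+1)+q(w))$.
\end{proof}

If $\theta$ is an infinitely large element of an ordered field, the single
inequality $q(w)<\theta$ defines all of $D$. Theorem~\ref{th:main} thus fails over
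non-Archimedean real closed fields, and its proof needs a property of $\R$ such as
the compactness used in Lemma~\ref{le:group}.

\end{document}
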